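# Claw-free graphs can need $(3/2-o(1))n$ cliques to cover their edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-standing conjecture states that the edges of every $n$-vertex graph with independence number two can be covered by $n$ cliques. It is the last open case of the same question for claw-free graphs. We disprove it by constructing graphs with independence number two that need $(3/2-o(1))n$ cliques.

## 1. Introduction

Let $\operatorname{cc}(G)$ be the least number of cliques covering the edges of an $n$-vertex graph $G$. Chen, Jacobson, Kézdy, Lehel, Scheinerman and Wang [3] proved that $\operatorname{cc}(G)\le n$ for quasi-line graphs. They asked whether this holds for all claw-free graphs.

Javadi, Maleki and Omoomi [7] showed that a claw-free graph of maximum degree $\Delta$ has a clique cover using each vertex $O(\Delta/\log\Delta)$ times, and that $\operatorname{cc}(G)=O(n^{4/3}\log^{1/3}n)$. Using the Chudnovsky–Seymour structure theorem, Javadi and Hajebi [6] proved $\operatorname{cc}(G)\le n$ for connected claw-free graphs with $\alpha(G)\ge3$. This left the following case.

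**Conjecture** ([6], [9]). *If $\alpha(G)\le 2$, then $\operatorname{cc}(G)\le n$.*

Nguyen, Scott, Seymour and Thomassé [9] trace the conjecture back possibly to the 1980s, and show that no linear bound holds for $\alpha(G)\le3$. For $\alpha(G)\le 2$, the best known upper bound is $2n-\Omega(\sqrt{n\log n})$, due to Charbit et al. [2]. Suitable powers of cycles need exactly $n$ cliques [6]. To our knowledge, no claw-free graph needing more was known.

We work in the complement. Thus $H$ is triangle-free, and $\operatorname{cc}(\overline H)$ is the least number of independent sets covering the non-edges of $H$.

**Theorem 1.** *For every $\delta>0$ there is $\Lambda$ such that, for all sufficiently large $n$, some triangle-free graph $H$ on $n$ vertices satisfies*
$$\operatorname{cc}(\overline H)\ge(3/2-\delta)n .$$
*Moreover, $V(H)$ splits into two parts, each inducing a graph of maximum degree at most $\Lambda$.*

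So the conjecture is false, and the question of Chen et al. has a negative answer. The best asymptotic constant for claw-free graphs lies between $3/2$ and $2$. For graphs that split as in Theorem 1, it is exactly $3/2$.

**Proposition 2.** *If a triangle-free graph $H$ splits in this way, then $\operatorname{cc}(\overline H)\le 3n/2+O_\Lambda(\log n)$.*

*Proof.* Add edges between the parts for as long as the graph stays triangle-free. The $n$ neighbourhoods of the new graph cover its non-edges between the parts. For each vertex $v$ of the smaller part, take also the *star* consisting of $v$ and its new neighbours. The stars cover the added edges. All these sets are independent in $H$.

Inside a part, pick vertices independently with probability $1/2$ and keep those with no picked neighbour. This covers a given non-edge with probability at least $2^{-2\Lambda-2}$, so $O_\Lambda(\log n)$ such sets suffice (compare [1]). ∎

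**Outline.** We force a cover to pay for both the neighbourhoods and the stars. Each side of $H$ consists mainly of a sparse graph $B$ on $b\approx n/2$ vertices. A small set of test vertices on the opposite side forces about $b$ members of any cover to meet $B$ essentially in a subset of one neighbourhood. The key to this is a colouring lemma, Lemma 7. The non-edges between the two copies of $B$ require about $b$ further sets, and the sets forced earlier are almost useless for them.

The proof uses three classical ideas: placing copies of a graph on the edges of a hypergraph of large girth [10], Hoffman's eigenvalue bound, and the Kleitman–Winston container algorithm [8].

## 2. Notation and constants

Families of sets may have repeated members. We write $N(S)$ for the set of vertices with a neighbour in $S$, and $N[S]=S\cup N(S)$.

A *packing* is a set of vertices with pairwise disjoint closed neighbourhoods. If the maximum degree is at most $\Lambda$, every set $S$ contains a packing of size at least $|S|/(\Lambda^2+1)$.

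A *partial $r$-colouring* is a proper colouring of some of the vertices with colours $1,\dots,r$. A set is *full* if all $r$ colours appear on it. A *cycle of length $j$* in a hypergraph is a cycle of length $2j$ in its incidence graph.

Fix a small $\varepsilon>0$. Choose integers
$$1/\varepsilon\ll R\ll q\ll d\ll h\ll D\ll K\ll s\ll\Delta\ll t\ll g,$$
each sufficiently large in terms of everything chosen before it. Two graphs are fixed along the way.

* After $R$, fix a triangle-free graph $Y$ with $\chi(Y)=R$.
* After $D$, fix a graph $F$ on $f$ vertices with no isolated vertex, maximum degree at most $d$, girth greater than $D$, and $\alpha(F)\le\varepsilon f/q$.

Such a graph $F$ exists for every $D$ once $d$ is large in terms of $q/\varepsilon$; see [4], [5]. Note that $|Y|\le q\le f$. Put
$$\Lambda=d\Delta,\qquad M=\lceil\Delta^{1/10}\rceil,\qquad \gamma=\varepsilon/(2f^2).$$
Finally let $m\to\infty$, and put $k=\lceil\ln m\rceil$ and $b=km$. Asymptotic notation refers to $m\to\infty$, except that $O(\varepsilon)$ means at most an absolute constant times $\varepsilon$.

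We use the following lemma three times to choose a scale.

**Lemma 3.** *For all $C,\eta>0$ and $r_0\ge3$ there is $r_1$ with the following property. For any nonnegative integers $a_1,\dots,a_N$, some integer $r\in[r_0,r_1]$ satisfies*
$$S(r):=\sum_{j:\ a_j\le Cr\ln r}a_j\le\eta rN .$$

*Proof.* We have $\sum_{r\ge u}1/(r^2\ln r)\le2/(u\ln u)$. So each $a_j$ contributes at most $2C$ to $\sum_{r\ge r_0}S(r)/(r^2\ln r)$, and this sum is at most $2CN$. The lemma follows because $\sum 1/(r\ln r)$ diverges. ∎

## 3. The sparse graph

Call two words in $[s]^k$ *compatible* if they differ in every coordinate. Two uniformly random words are compatible with probability $p=(1-1/s)^k$. Let $p_F$ be the probability that independent uniform words on $V(F)$ are compatible along every edge. Then
$$p\ge p_F\ge(1-d/s)^{fk}\ge m^{-1/100}.$$
An *embedding* in a set of words $\mathcal C$ is an injection $V(F)\to\mathcal C$ taking edges to compatible pairs. A pair of words is *typical* if they agree in $k/(s-1)\pm k^{2/3}$ coordinates.

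**Lemma 4.** *There is a set $\mathcal C\subseteq[s]^k$ of $m$ words with the following properties.*

* **(C1)** *Distinct words agree in at most $\varepsilon k/K^3$ coordinates.*
* **(C2)** *Any two coordinates take any prescribed pair of values on $(1+o(1))m/s^2$ words.*
* **(C3)** *Every word is compatible with $(1+o(1))pm$ words. Every assignment of a compatible pair to an edge of $F$ extends to $(1+o(1))(p_F/p)m^{f-2}$ embeddings.*
* **(C4)** *If $\omega,\omega'$ are compatible, then all but $o(pm)$ of the words compatible with $\omega$ form a typical pair with $\omega'$.*
* **(C5)** *Any $\beta m$ words span at least $\big(\frac{\beta(s\beta-1)}{s-1}-o(1)\big)pm^2$ ordered compatible pairs.*

*Proof.* Choose $m$ words independently and uniformly. We show that each property holds with probability $1-o(1)$.

A given pair violates (C1) with probability at most $2^ks^{-\varepsilon k/K^3}\le m^{-3}$. Hoeffding's inequality gives (C2), (C4) and the first part of (C3). For (C4), note that a uniform word compatible with $\omega$ agrees with $\omega'$ in $\mathrm{Bin}(k,1/(s-1))$ coordinates.

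For the second part of (C3), condition on the two words. By symmetry the expected count is as stated. Each other word affects the count by at most $fm^{f-3}$. By McDiarmid's inequality, a deviation of $m^{f-2-1/3}$ has probability $\exp(-\Omega(m^{1/3}))$.

For (C5), let $A$ be the adjacency matrix of the compatibility graph divided by $pm$. Let its eigenvalues be $\lambda_1\ge\lambda_2\ge\cdots$, and put $z=2\lceil\sqrt{\ln m}\rceil$.

The random walk on the complete graph with $s$ vertices has eigenvalues $1$ and $-1/(s-1)$, the latter $s-1$ times. So closed walks without repeated vertices contribute at most $(1+(s-1)^{1-z})^k$ to $\mathbb E\operatorname{tr}A^z$. There are at most $z^{2j}m^{z-j}$ sequences of length $z$ with $z-j$ distinct vertices. By considering a spanning tree, each is a closed walk with probability at most $p^{z-j-1}$. Summing over $j\ge1$ gives
$$\mathbb E\operatorname{tr}A^z\le1+2k(s-1)^{1-z}+m^{-1/2}.$$

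With probability at least $1-1/m$, all row sums of $A$ are $1\pm m^{-1/3}$, and then $\lambda_1^z\ge1-zm^{-1/3}$. Since $s^z=m^{o(1)}$, Markov's inequality gives $\sum_{j\ge2}\lambda_j^z\le k^2(s-1)^{1-z}$ with probability $1-o(1)$. Hence $|\lambda_j|\le(1+o(1))/(s-1)$ for $j\ge2$.

The row sums and this spectral gap show that the top unit eigenvector is within $o(1)$ of the constant unit vector. So a set $S$ of size $\beta m$ satisfies
$$\mathbf 1_S^{\mathsf T}A\mathbf 1_S/m\ge\beta^2-\frac{\beta-\beta^2}{s-1}-o(1),$$
which is (C5). ∎

Let $V=[k]\times\mathcal C$, so $|V|=b$. We call $i$ the *index* and $\omega$ the *word* of the vertex $(i,\omega)$. A *hyperedge* is the image of an embedding in one of the sets $\{i\}\times\mathcal C$. It carries a copy of $F$.

A *system* is a family $(Q_x)_{x\in V}$ of subsets of $V$ with $x\in Q_x$, $|Q_x|\le D$, and $z\in Q_x\iff x\in Q_z$. Given a system, two hyperedges $e\ne e'$ are *parallel* if there are distinct $x,x'\in e$ and distinct $z,z'\in e'$ with $z\in Q_x$ and $z'\in Q_{x'}$.

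**Lemma 5.** *There is a set $\mathcal H$ of hyperedges such that the following hold, where $B$ is the graph on $V$ formed by their copies of $F$.*

* **(B1)** *$\mathcal H$ has maximum degree at most $\Delta$, has no cycle of length at most $g$, and satisfies $f|\mathcal H|\ge\Delta b/(1+\varepsilon)$.*
* **(B2)** *For every system, at most $4f^2D^3b$ members of $\mathcal H$ are parallel to another member.*
* **(B3)** *Every set of at least $(1+\varepsilon)b/s$ vertices induces a subgraph of $B$ with maximum degree at least $\sqrt\Delta$.*
* **(B4)** *If $vx$ and $vx'$ are edges of $B$ from different hyperedges, then the words of $x$ and $x'$ form a typical pair.*

*Proof.* Sample $N=\lfloor(1-\varepsilon/2)\Delta b/f\rfloor$ hyperedges independently, each with a uniform index and a uniform embedding. By (C3), each edge of $F$ lands uniformly, up to a factor $1+o(1)$, on the ordered compatible pairs of equal index. A given vertex lies in a given sample with probability $(1+o(1))f/b$. Two given vertices do so with probability at most $b^{-1.9}$.

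Delete every sample that lies on a cycle of length at most $g$, takes part in a violation of (B4), or contains a vertex of degree greater than $\Delta$.

The expected number of cycles of length $j\le g$ is at most $N^j\,b\,(2f^2/b)^{j-1}b^{-1.9}=o(b)$. By (C4), the expected number of violations of (B4) is $o(b)$. A sample is deleted for the third reason with probability at most $f\exp(-\varepsilon^2\Delta/20)$. So with probability at least $1/2$, at most $\varepsilon N/(10s^2)$ samples are deleted. This gives (B1) and (B4).

Let $|S|\ge(1+\varepsilon)b/s$. By (C5) and convexity, a sample has an edge of $F$ inside $S$ with probability at least $\varepsilon/s^2$. By Chernoff's inequality, at least $\varepsilon N/(2s^2)$ samples do so, except with probability at most $4^{-b}$. So with probability $1-o(1)$ this holds for all such $S$. After the deletions, $S$ still spans at least $\sqrt\Delta\,b$ edges. This gives (B3).

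Fix a system, and call a sample *late* if it is parallel to an earlier sample. Given the earlier samples, this has probability at most $Nf^2D^2b^{-1.9}\le b^{-0.8}$. So at least $2Db$ samples are late with probability at most $2^Nb^{-1.6Db}$. There are at most $b^{Db}$ systems, so with probability $1-o(1)$ this happens for none of them.

Two members of $\mathcal H$ share at most one vertex, so each is parallel to at most $f^2D^2$ others. Every parallel pair contains a late sample, and (B2) follows. ∎

Fix $\mathcal H$ and $B$. The graph $B$ has maximum degree at most $\Lambda$ and girth greater than $D$. Every hyperedge of $\mathcal H$ induces a copy of $F$.

## 4. Colouring lemmas

A *fan* with *centre* $u$ is a subset of $N(u)$. It is an *$x$-fan* if $u\in N(x)$. For an independent set $J$ of $B$ and $x\in J$, let $\nu(x,J)$ be the largest size of a packing or $x$-fan contained in $J\setminus\{x\}$.

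A *hub* of $J$ is a vertex with more than $M$ neighbours in $J$. We call $J$ a *near-neighbourhood* if it has a hub $v$ with $|J\setminus N(v)|\le K^3$.

**Lemma 6.** *Let $J$ be independent in $B$.*

1. *For every integer $a\ge0$, at most $(a+1)^3$ vertices $x\in J$ have $\nu(x,J)\le a$.*
2. *Suppose $J$ has $j$ hubs and its largest packing has size $\mu$. Then $j\le\mu^{40}$. If $\mu<\lfloor M/2\rfloor$, then $j\le\mu$.*

*Proof.* (1) Let $J'$ be the set of these vertices, and let $x\in J'$. The vertices of $J$ at distance two from $x$ split into $x$-fans with distinct centres, each of size at most $a$. As the girth exceeds six, one vertex from each fan forms a packing. So there are at most $a$ fans, and at most $a^2$ such vertices. Hence $J'$ contains a packing of size at least $|J'|/(a^2+1)$. But every packing in $J'$ has size at most $a+1$.

(2) Take $j'=\min(j,\lfloor M/2\rfloor)$ hubs. For each in turn, choose a neighbour in $J$ that is adjacent to none of the other $j'-1$ hubs and has no common neighbour with an earlier choice. By the girth, each other hub and each earlier choice excludes at most one candidate, so this is possible. Thus $\mu\ge j'$, which proves the last assertion. If $\mu\ge\lfloor M/2\rfloor$, then $j\le\Lambda|J|\le\Lambda(\Lambda^2+1)\mu\le\mu^{40}$. ∎

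**Lemma 7.** *Let $\mathcal J$ be a family of at most $3b$ independent sets of $B$, each of size at most $t$. Suppose that at most $(1-\sqrt\varepsilon)b$ of them are near-neighbourhoods. Then there are $r\le R$ and at least $\gamma b$ disjoint sets $X\subseteq V$, each with the following properties:*

* *$|X|\le f$ and $\chi(B[X])\ge q$;*
* *$B-X$ has a partial $r$-colouring in which each $x\in X$ belongs to fewer than $r$ non-full members of $\mathcal J$.*

*Proof.* **Step 1: targets.** For $J\in\mathcal J$, let $J^-=\{x\in J:\nu(x,J)<h\}$. By Lemma 6, $|J^-|\le h^3$. Let $\Pi_0$ be the set of vertices lying in more than $h^3/\varepsilon$ of the sets $J^-$. Then $|\Pi_0|\le3\varepsilon b$. Put
$$J^*=J^-\setminus\Pi_0,\qquad Q_x=\{x\}\cup\bigcup_{J^*\ni x}J^* .$$
The sets $Q_x$ form a system.

For each $J$, list the vertices of $B$ as $u_1,u_2,\dots$ in decreasing order of their number of neighbours in $J^*$. For $0\le j<20$, put $J^{(j)}=J^*\setminus N(\{u_1,\dots,u_j\})$. Apply Lemma 3 to the at most $60b$ numbers $|J^{(j)}|$. We obtain $r\le R$, as large as we wish in terms of $\varepsilon$, such that with
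$$\pi=\varepsilon/r,\qquad \ell=\lceil100\pi^{-1}\ln r\rceil,$$
the sets $J^{(j)}$ of size at most $20\ell$ have total size at most $\varepsilon rb$.

To each pair $(x,J)$ with $x\in J\setminus\Pi_0$, assign a *target* in $J\setminus\{x\}$ by the first applicable rule below. If the first rule does not apply, then $x\in J^*$.

* **(T1)** If $\nu(x,J)\ge h$, take a packing or $x$-fan of size $\nu(x,J)$.
* **(T2)** If $\nu(x,J^*)\ge\ell$, take a packing or $x$-fan in $J^*\setminus\{x\}$ of size $\nu(x,J^*)$.
* **(T3)** If possible, take $20\ell$ vertices of $J^*\setminus\{x\}$ such that no vertex of $B$ is adjacent to more than $2\ell$ of them.

If no rule applies, call $(x,J)$ *exceptional*. We claim that at most $\varepsilon rb$ pairs are exceptional.

Let $(x,J)$ be exceptional, and let $u_1,\dots,u_j$ be the vertices with at least $2\ell$ neighbours in $J^*$. None is adjacent to $x$, since (T2) does not apply. If $j\ge20$, choose for each of $u_1,\dots,u_{20}$ a set of $\ell$ neighbours in $J^*$ adjacent to none of the other nineteen. As $B$ has no 4-cycle, this is possible and the union satisfies (T3). So $j<20$ and $x\in J^{(j)}$. Since (T3) does not apply, $|J^{(j)}|\le20\ell$. The claim follows from the choice of $r$.

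**Step 2: regular hyperedges.** Choose $e\in\mathcal H$ uniformly, and then $\mathbf x\in e$ uniformly. By (B1), for distinct vertices $u,v$,
$$\Pr(\mathbf x=v)\le\frac{1+\varepsilon}b,\qquad\Pr(\mathbf x=v,\ u\in e)\le\frac2{\Delta b}.\tag{1}$$
Let $A_e$ be the union of the members of $\mathcal J$ meeting $e$. Call $e$ *regular* if:

* (i) $|A_e|\le g$;
* (ii) for every $x\in e$, the set $N[e]$ is disjoint from $Q_x\setminus\{x\}$ and from every target of size at most $M$ assigned to a pair $(x,J)$;
* (iii) the sets $Q_x$ with $x\in e$ are disjoint, and no other hyperedge meets two of them.

We have $\mathbb E|A_e|\le6ft^2$, which is much smaller than $g$.

For distinct non-adjacent $x,z$, at most one hyperedge $e\ni x$ has $z\in N[e]$, because $\mathcal H$ has no cycle of length at most four. So by Lemma 6, at most $Db+3b(M+1)^4$ hyperedges violate (ii). By (B2), at most $D^2b+4f^2D^3b$ violate (iii). Since $|\mathcal H|\ge\Delta b/(2f)$, the hyperedge $e$ is regular with probability at least $1-\varepsilon$.

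**Step 3: an orientation.** Let $e$ be regular, and put $L=\bigcup_{x\in e}(Q_x\setminus\{x\})\subseteq A_e$. By (ii) and (iii), each component of $B[L]$ lies in a single $Q_x$. Since $|Q_x|\le D$, the graph $B[L]$ is a forest. Orient it with out-degrees at most one.

By (i) and (B1), the incidence graph between $A_e$ and $\mathcal H$ is also a forest. Root each nontrivial component at a vertex of $A_e$. Consider an edge of $B[A_e]$ not contained in $L$, and let $e'$ be its hyperedge. At least one of its ends is a child of $e'$. If an end outside $L$ is a child of $e'$, orient the edge away from such an end. Otherwise the edge joins a child of $e'$ in $L$ to the parent of $e'$, and we orient it towards that parent.

Every vertex of $L$ now has out-degree at most $2$. Every other vertex of $A_e$ has out-degree at most $d$, since its out-edges lie in its parent hyperedge.

**Step 4: a random colouring.** Give each vertex an independent label. Each of the labels $1,\dots,r$ has probability $\pi$, and the label $0$ has probability $1-\varepsilon$.

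For $X\subseteq e$, call a vertex *active* if it lies in $A_e\setminus(e\cup N(X))$ and has a nonzero label. Colour an active vertex with its label unless an active out-neighbour has the same label. This defines a partial $r$-colouring $\varphi_X$ of $B-e$.

Let $P\subseteq A_e$ be a packing, a fan, or a (T3) target. If $P$ is a fan, let $u$ be its centre; otherwise ignore all references to $u$. Put
$$P^\circ=P\setminus\big(e\cup N(e\setminus\{u\})\big).$$
For packings and fans this removes at most $2f$ vertices. Say that $P$ *succeeds* if, for every $i\in[r]$, some vertex of $P^\circ$ has label $i$ and has no out-neighbour with label $i$, except possibly $u$. This event does not depend on $X$, and we have:

$(*)$ *If $P$ succeeds, and $u$ is neither active nor in $X$, then $P$ is full under $\varphi_X$.*

In a packing or a fan, the sets $N[z]\setminus\{u\}$ for $z\in P$ are disjoint. So if all out-degrees in $P$ are at most $d'$, then
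$$\Pr(P\text{ fails}\mid e)\le r\exp(-\pi2^{-d'}|P^\circ|).\tag{2}$$

Now fix $J$. For each $x\in J$ we bound the probability that the target of $(x,J)$ fails, uniformly over regular $e\ni x$. We then sum over $x$, using Lemma 6(1).

For (T1) we have $|P^\circ|\ge|P|/2$, either by (ii) or because $|P|>M$. So the sum is at most
$$\sum_{a\ge h}(a+1)^3R\exp\big(-\varepsilon a/(2^{d+1}R)\big)\le\varepsilon .$$

For (T2) and (T3) we have $P^\circ=P\subseteq L$. For (T2) the sum is at most
$$\sum_{a\ge\ell}(a+1)^3r\exp(-\pi a/4)\le\varepsilon.$$

For (T3), fix a colour $i$ and expose the labels outside $P$. As $P$ is independent, this exposes all its out-neighbours. The number of arcs from $P$ to vertices labelled $i$ is a sum of independent variables in $[0,2\ell]$, with mean at most $40\ell\pi$. By Chernoff's inequality, it reaches $10\ell$ with probability at most $(11\pi)^5$. Otherwise at least $10\ell$ vertices of $P$ have no out-neighbour labelled $i$, and we expose their labels. At most $\ell^3$ vertices $x$ use (T3), so the sum is at most
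$$\ell^3r\big((11\pi)^5+\exp(-10\pi\ell)\big)\le\varepsilon .$$
The last two bounds hold because $r$ is large in terms of $\varepsilon$.

Call $x\in e$ *good* if $e$ is regular, $x\notin\Pi_0$, fewer than $r$ pairs $(x,J)$ are exceptional, and the targets of all other pairs $(x,J)$ succeed. By (1) and the estimates so far,
$$\Pr(\mathbf x\text{ is good})\ge1-O(\varepsilon).\tag{3}$$

**Step 5: hubs.** For regular $e$, call $J$ *safe* if it misses $e$ or is full under $\varphi_X$ for every $X\subseteq e$. Call $v\in e$ *clear* if every member of $\mathcal J$ having $v$ as a hub is safe. Put
$$\theta(J)=b\cdot\Pr(e\text{ is regular, }\mathbf x\text{ is a hub of }J,\text{ and }J\text{ is not safe}).$$
Let $J$ have $j\ge1$ hubs, and let its largest packing have size $\mu$. We bound $\theta(J)$ using (1), (2), $(*)$ and Lemma 6.

*Case 1: $\mu\ge K$.* The set $J$ is safe if a fixed largest packing succeeds. So
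$$\theta(J)\le2\mu^{40}R\exp\big(-\varepsilon(\mu-2f)/(2^dR)\big)\le\varepsilon .$$

*Case 2: $\mu<K$ and $j\ge2$.* Here $j<K$. The set $J$ is safe if some hub $u\notin e$ has label $0$ and the fan $J\cap N(u)$ succeeds. So
$$\theta(J)\le2j\Big(\frac j\Delta+\varepsilon^{j-1}+jR\exp\big(-\varepsilon(M-2f)/(2^dR)\big)\Big)=O(\varepsilon).$$

*Case 3: $\mu<K$, the only hub is $v$, and $|J\setminus N(v)|>K^3$.* By Lemma 6(1), $J\setminus N(v)$ contains a fan of size $K$. Its centre $u$ differs from $v$. The set $J$ is safe if $u\notin e$, the label of $u$ is $0$, and this fan succeeds. So $\theta(J)=O(\varepsilon)$.

*Case 4: otherwise.* Then $J$ is a near-neighbourhood with exactly one hub, and $\theta(J)\le1+\varepsilon$.

**Step 6: conclusion.** Let $X$ be the set of vertices of $e$ that are both good and clear. By (3) and Step 5,
$$\Pr(\mathbf x\in X)\ge1-(1+\varepsilon)(1-\sqrt\varepsilon)-O(\varepsilon)\ge2\varepsilon .$$
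Thus $|X|\ge\varepsilon f$ with probability at least $\varepsilon$. In that case $\chi(B[X])\ge|X|/\alpha(F)\ge q$.

Let $x\in X$, and let $J\ni x$ be such that $(x,J)$ is not exceptional. Its target succeeds. If the target is a fan, its centre $u$ lies in $N(X)$ and so is not active. By $(*)$, $J$ is full under $\varphi_X$ unless the target is a fan with $u\in X$. In that case (ii) shows that the fan has more than $M$ vertices. So $u$ is a hub of $J$, and $J$ is full because $u$ is clear. Hence $x$ belongs to fewer than $r$ non-full sets.

At least $\varepsilon|\mathcal H|$ hyperedges therefore contain a suitable set $X$. Greedily, we can choose at least $\varepsilon|\mathcal H|/(f\Delta)\ge\gamma b$ disjoint ones. ∎

Let $W$ be the disjoint union of $w=\lfloor\varepsilon b/|Y|\rfloor$ copies of $Y$. It satisfies a simpler version of Lemma 7.

**Lemma 8.** *Let $\mathcal J$ be a family of at most $3b$ subsets of $V(W)$. There are $r'\le q$ and at least $\gamma b$ copies $Y'$ of $Y$ with the following property: $W-Y'$ has a partial $r'$-colouring in which fewer than $r'$ of the members of $\mathcal J$ meeting $Y'$ are non-full.*

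*Proof.* Let $a(J)$ be the number of copies that $J$ meets. By Lemma 3 there is $r'\le q$, large in terms of $|Y|/\varepsilon$, such that the values $a(J)\le10|Y|r'\ln r'$ sum to at most $r'w/4$.

Given $Y'$, choose a random vertex in each other copy and give it a random colour. A set $J$ meeting $Y'$ is non-full with probability at most $r'\exp(-(a(J)-1)/(|Y|r'))$. This is at most $1/a(J)$ when $a(J)>10|Y|r'\ln r'$.

Summed over all $Y'$, the expected number of non-full sets meeting $Y'$ is therefore at most $r'w/4+3b\le r'w/2$. So this expectation is less than $r'$ for at least $w/2\ge\gamma b$ copies. ∎

## 5. The graph $H$

For $i=1,2$, let $U_i$ be the disjoint union of a copy $B_i$ of $B$ and a copy $W_i$ of $W$. It is triangle-free and has maximum degree at most $\Lambda$. From now on, packings, distances and $N(\cdot)$ refer to the graphs $U_i$. We form $H$ by adding random edges between $U_1$ and $U_2$.

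**Pairs with an end in $W_1\cup W_2$.** Mark every pair in $U_1\times U_2$ independently with probability $1/2$. A pair $xy$ with an end in $W_1\cup W_2$ becomes an edge if it is marked, no pair $x'y$ with $x'\in N(x)$ is marked, and no pair $xy'$ with $y'\in N(y)$ is marked. This has probability at least $\rho=2^{-2\Lambda-1}$.

**Pairs in $B_1\times B_2$.** Call $(i,\omega)\in B_1$ and $(j,\omega')\in B_2$ *linked* if $\omega(j)=\omega'(i)$. Each linked pair becomes an edge independently with probability $1/2$. Write $\operatorname{Lk}(x)$ for the set of vertices linked to $x$.

Adjacent vertices of $B$ have the same index and compatible words, so no vertex is linked to both. The marking rule never joins a vertex to both ends of an edge on the other side. Hence **$H$ is triangle-free**.

By (C2), $|\operatorname{Lk}(x)|=(1+o(1))b/s$. For distinct $x,x'$ in the same $B_i$, (C2) also gives
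$$|\operatorname{Lk}(x)\cap\operatorname{Lk}(x')|=(1+o(1))\cdot\begin{cases}b/s^2&\text{if their indices differ},\\ ab/(ks)&\text{if their indices are equal},\end{cases}\tag{4}$$
where $a$ is the number of coordinates in which their words agree. By (C1), both values are at most $2\varepsilon b/(K^3s)$.

**Lemma 9.** *With probability $1-o(1)$, there are $(1+o(1))b^2/(2s)$ linked non-edges, and every independent set $I$ of $H$ satisfies the following.*

1. *$I$ contains at most $(1+4\varepsilon)b/(2s)$ linked pairs.*
2. *If $I\cap B_1$ or $I\cap B_2$ is a near-neighbourhood, then $I$ contains at most $3\varepsilon b/s$ linked pairs.*

*Proof.* The number of linked non-edges follows from Chernoff's inequality. Put $\sigma=\Delta^{-1/2}$. For $C\subseteq B_i$ and $y\in B_{3-i}$, write $c(y)=|C\cap\operatorname{Lk}(y)|$.

*One side is small.* Only a $1/k$ fraction of pairs have equal indices, so (4) gives $\sum_y(c(y)-|C|/s)^2=o(b^3)$. By Cauchy–Schwarz, any subsets of $B_1$ and $B_2$ of size at least $\sigma b$ span $\Omega(b^2)$ linked pairs. By a union bound, with probability $1-o(1)$ every two such subsets span an edge. Then $I$ has fewer than $\sigma b$ vertices in $B_1$ or in $B_2$.

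*Containers.* Given an independent set of $B$, start from $V$ and repeatedly remove a vertex of maximum degree in the remaining graph, breaking ties by a fixed order. If the vertex belongs to the independent set, record it and remove its neighbours too. Stop when fewer than $(1+\varepsilon)b/s$ vertices remain.

By (B3), at most $\sigma b$ vertices are recorded, and they determine the whole process. Call the union of the recorded and remaining vertices a *container*. It contains the independent set and has size at most $(1+2\varepsilon)b/s$.

*Concentration.* Fix $C\subseteq B_i$ with $|C|\le\sigma b$, and a container $T\subseteq B_{3-i}$. Let $\xi_y=c(y)$ if $y$ has no $H$-neighbour in $C$, and $\xi_y=0$ otherwise. These variables are independent. For $0\le\lambda\le1/10$,
$$\mathbb E\exp(\lambda\xi_y)=1+2^{-c(y)}\big(\exp(\lambda c(y))-1\big)\le\exp\big(\lambda c(y)2^{-c(y)}+3\lambda^2\big).$$
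Taking $\lambda=\varepsilon/(6s)$ shows that
$$\sum_{y\in T}\xi_y\le\sum_{y\in T}c(y)2^{-c(y)}+\frac{\varepsilon b}s\tag{5}$$
fails with probability at most $\exp(-\varepsilon^2b/(12s^2))$. There are at most $2(3/\sigma)^{2\sigma b}$ pairs $(C,T)$. Since $\Delta\gg s$, with probability $1-o(1)$ inequality (5) holds for all of them.

Let $C=I\cap B_i$ have size at most $\sigma b$, and let $T$ be the container of $I\cap B_{3-i}$. The left side of (5) bounds the number of linked pairs in $I$. Since $c2^{-c}\le1/2$ for every integer $c\ge0$, part 1 follows.

*Near-neighbourhoods.* Let $C=I\cap B_i$ have a hub $v$ with $|C\setminus N(v)|\le K^3$. Then $v\notin C$ and $|C|\le\sigma b$. By (5), it suffices to show that $\sum_{y}c(y)2^{-c(y)}\le2\varepsilon b/s$, where $y$ ranges over $B_{3-i}$.

A vertex $y\in\operatorname{Lk}(v)$ is linked to no vertex of $N(v)$. So at most $K^3\cdot2\varepsilon b/(K^3s)$ such vertices have $c(y)>0$. They contribute at most $\varepsilon b/s$.

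Now choose $a=\lceil M/d\rceil$ vertices of $C\cap N(v)$ joined to $v$ through distinct hyperedges. Let $y$ be uniform in $B_{3-i}\setminus\operatorname{Lk}(v)$. It is linked to each chosen vertex with probability $(1+o(1))/(s-1)$. By (B4) and (4), it is linked to any two of them with probability $(1+o(1))/(s-1)^2$. Chebyshev's inequality gives $\Pr(c(y)<a/(2s))\le5s/a$. So these vertices contribute at most
$$b\Big(\frac{5s}a+\max_{c\ge a/(2s)}c2^{-c}\Big)\le\frac{\varepsilon b}s .$$
This proves part 2. ∎

Next we show that prescribed local patterns occur between $B_i$ and $W_{3-i}$. For a positive integer $\tau\le t$, a *$\tau$-request* in one of these graphs consists of:

* a set $Z$ of at most $\tau$ vertices, with a partial $(R+q)$-colouring;
* a family $\mathcal P$ of packings, each satisfying $N[P]\cap N[Z]=\emptyset$, such that
$$\sum_{P\in\mathcal P}(1-\rho)^{|P|}\le\frac1{4\tau},\qquad |Z|+\sum_{P\in\mathcal P}|P|\le\ln^6b .$$

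Its *support* is $Z\cup\bigcup\mathcal P$. Requests are *separated* if their supports have pairwise disjoint closed neighbourhoods.

A request $(Z,\mathcal P)$ in $B_i$ and a request $(Z',\mathcal P')$ in $W_{3-i}$ *match* if:

* the edges of $H$ between $Z$ and $Z'$ are exactly the pairs of coloured vertices with equal colours;
* every vertex of $Z'$ has an $H$-neighbour in every member of $\mathcal P$, and every vertex of $Z$ has an $H$-neighbour in every member of $\mathcal P'$.

**Lemma 10.** *With probability $1-o(1)$, the following hold for $i=1,2$.*

1. *No independent set of $H$ has more than $\ln^2b$ vertices in each of $U_i$ and $W_{3-i}$.*
2. *For every $\tau\le t$, any $\lceil\sqrt b\rceil$ separated $\tau$-requests in $B_i$ and any $\lceil\sqrt b\rceil$ separated $\tau$-requests in $W_{3-i}$ include a matching pair.*

*Proof.* (1) Such a set would contain packings of size $a=\lceil\ln^2b/(\Lambda^2+1)\rceil$ in both $U_i$ and $W_{3-i}$. The pairs between two fixed packings become edges independently. So the probability is at most $2(2b)^{2a}(1-\rho)^{a^2}=o(1)$.

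(2) Fix two requests. With probability at least $2^{-t^2(\Lambda+1)^2}$, the marked pairs between $N[Z]$ and $N[Z']$ are exactly the equally coloured pairs between $Z$ and $Z'$. Since both colourings are proper, the first matching condition then holds.

The second condition depends only on other marks. A given vertex of $Z'$ has no neighbour in a given $P\in\mathcal P$ with probability at most $(1-\rho)^{|P|}$, and likewise for $Z$ and $\mathcal P'$. So the second condition holds with probability at least $1/2$. Thus the requests match with probability at least some $c_0>0$ independent of $m$.

For two separated collections, different pairs of requests depend on disjoint sets of marks. So no pair matches with probability at most $(1-c_0)^b$. There are at most $\exp(\ln^8b)$ requests, and hence $\exp(o(b))$ choices of the two collections. A union bound completes the proof. ∎

## 6. Proof of Theorem 1

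Fix $H$ satisfying Lemmas 9 and 10. Let $\mathcal I$ be a family of independent sets covering its non-edges. We show that
$$|\mathcal I|\ge(3-2\sqrt\varepsilon-23\varepsilon)b.\tag{6}$$
We may assume that $|\mathcal I|\le3b$.

For $i=1,2$, let $\mathcal I_i$ consist of the sets $I\in\mathcal I$ with $|I\cap W_{3-i}|>\ln^2b$. By Lemma 10(1), $\mathcal I_1$ and $\mathcal I_2$ are disjoint.

Define the *$i$-trace* of $I$ to be $I\cap B_i$ if $I\in\mathcal I_i$, and $I\cap W_{3-i}$ otherwise. Every $i$-trace has at most $\ln^2b$ vertices. Let $\Pi_i\subseteq B_i\cup W_{3-i}$ be the set of vertices lying in more than $\ln^3b$ of the $i$-traces. Then $|\Pi_i|=o(b)$.

**Claim.** *For each $i$, at least $(1-\sqrt\varepsilon)b$ sets $I\in\mathcal I_i$ are such that $(I\cap B_i)\setminus\Pi_i$ is a near-neighbourhood.*

*Proof.* Suppose this fails, say for $i=1$. For $I\in\mathcal I$, let $J_I$ be its $1$-trace with $\Pi_1$ removed. Put $\Gamma=2(\Lambda^2+1)$. By Lemma 3 there is $\tau\le t$, as large as we wish in terms of $\Delta$, such that
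$$\sum_{I:\ |J_I|\le\tau}|J_I|\le\frac{\gamma\tau b}{8q\Gamma}.\tag{7}$$
Call $J_I$ *small* if $|J_I|\le\tau$, and *large* otherwise.

Apply Lemma 7 in $B_1$ to the small sets $J_I$ with $I\in\mathcal I_1$. Apply Lemma 8 in $W_2$ to the other small sets. We obtain integers $r$ and $r'$, at least $\gamma b$ disjoint sets $X\subseteq B_1$, and at least $\gamma b$ copies $Y'\subseteq W_2$. Call these sets and copies *cores*. Each core comes with its own partial colouring.

Discard a core $S$ if it meets $\Pi_1$, if it meets more than $\tau/(2q\Gamma)$ small sets, or if
$$\sum_{I:\ J_I\text{ large},\ J_I\cap S\ne\emptyset}(1-\rho)^{|J_I|/\Gamma}>\frac1{4\tau}.$$
The cores are disjoint, so the first rule discards $o(b)$ of them. By (7), the second discards at most $\gamma b/4$. The third discards at most
$$12\tau b\max_{a>\tau}a(1-\rho)^{a/\Gamma}\le\gamma b/4.$$
So $\Omega(b)$ cores of each kind remain.

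We turn each remaining core $S$ into a $\tau$-request. Let $Z$ consist of $S$ together with one vertex of each colour from each full small set meeting $S$. Then $|Z|\le f+\tau/(2\Gamma)\le\tau/\Gamma$. Colour $Z$ as follows.

* If $S=X$, keep the colours $1,\dots,r$ on $Z\setminus X$. Choose $X_0\subseteq X$ with chromatic number exactly $r'$, and colour it properly with $R+1,\dots,R+r'$.
* If $S=Y'$, rename the colours on $Z\setminus Y'$ as $R+1,\dots,R+r'$. Choose $Y_0\subseteq Y'$ with chromatic number exactly $r$, and colour it properly with $1,\dots,r$.

At most $\tau/2$ vertices lie within distance two of $Z$. So each large $J_I$ meeting $S$ contains a packing $P$ with $|P|\ge|J_I|/\Gamma$ and $N[P]\cap N[Z]=\emptyset$. Let $\mathcal P$ consist of one such packing for each of these sets. At most $f\ln^3b$ sets $J_I$ meet $S$, so $(Z,\mathcal P)$ is a $\tau$-request.

Every vertex lies in at most $1+\ln^5b$ of the supports. So we can greedily choose $\lceil\sqrt b\rceil$ separated requests of each kind. By Lemma 10(2), two of them match. Let their cores be $X\supseteq X_0$ and $Y'\supseteq Y_0$. There is no edge between $X_0$ and $Y_0$, as they use different colours. We find a pair between them that is not covered.

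First let $I\notin\mathcal I_1$ meet $Y'$. Then $J_I$ meets $Y'$, since $Y'$ avoids $\Pi_1$. If $J_I$ is large, or is small and full, then it contains an $H$-neighbour of every vertex of $X_0$. In that case $I$ misses $X_0$. So fewer than $r'$ sets outside $\mathcal I_1$ meet both $Y'$ and $X_0$. They are independent and $X_0$ has chromatic number $r'$. Hence some $x\in X_0$ lies in none of them.

Now let $I\in\mathcal I_1$ contain $x$, so that $x\in J_I$. If $J_I$ is large, or is small and full, then it contains an $H$-neighbour of every vertex of $Y_0$. In that case $I$ misses $Y_0$. So fewer than $r$ sets of $\mathcal I_1$ contain $x$ and meet $Y_0$. As $Y_0$ has chromatic number $r$, some $y\in Y_0$ lies in none of them.

No member of $\mathcal I$ covers the non-edge $xy$. This contradiction proves the Claim. ∎

The Claim supplies at least $2(1-\sqrt\varepsilon)b$ members of $\mathcal I$. Let $N'$ be the number of other members, and put $\Pi=\Pi_1\cup\Pi_2$.

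There are $(1-o(1))b^2/(2s)$ linked non-edges avoiding $\Pi$, and the sets $I\setminus\Pi$ cover them all. Since $\Pi\cap B_i=\Pi_i\cap B_i$, Lemma 9(2) applies to $I\setminus\Pi$ for every $I$ supplied by the Claim. Lemma 9(1) applies to the rest. Hence
$$N'\,(1+4\varepsilon)\frac b{2s}+3b\cdot\frac{3\varepsilon b}s\ \ge\ (1-o(1))\frac{b^2}{2s}.$$
So $N'\ge(1-23\varepsilon)b$, which proves (6).

The graph $H$ has at most $2(1+\varepsilon)b$ vertices. Consecutive values of $b=m\lceil\ln m\rceil$ have ratio tending to $1$, and adding isolated vertices to $H$ cannot decrease $\operatorname{cc}(\overline H)$. Taking $\varepsilon$ small in terms of $\delta$ therefore proves Theorem 1 for all large $n$. ∎
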